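\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
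\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Embedded Minimal Surfaces from the Motion of Point Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that near a parking garage limit the minimal surface equation reduces to the equations of motion of point vortices, with height in the role of time. Every non-degenerate relative periodic motion of vortices with charges $\pm1$ is traced by the helicoidal axes of a sequence of properly embedded minimal surfaces in $\R^3$. Earlier constructions required the vortices to move rigidly. As an application we obtain screw motion invariant minimal surfaces that cannot be deformed to a parking garage, which answers a question of Freese.
\end{abstract}

\maketitle

\section{Introduction}

Many embedded minimal surfaces in $\R^3$ resemble a parking garage: a stack of nearly horizontal floors, joined by a few helicoidal columns that are far apart. This is one of the basic ways in which embedded minimal surfaces degenerate \cite{cm,mpr}. We study how the positions of the columns depend on the height.

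The classical examples are screw motion invariant minimal surfaces, or SMIMS in the terminology of \cite{fr}. They include Karcher's twisted Scherk towers \cite{ka}, the twisted Callahan-Hoffman-Meeks surfaces \cite{chk}, and the periodic genus one helicoids \cite{whw}. Each comes in a family, and a parking garage is known or observed to appear at an end of that family.

Traizet and Weber \cite{tw} constructed SMIMS starting from this limit, for columns placed along a line. Freese \cite{fr} allowed arbitrary positions. He noticed that his balance equations describe point vortices in an ideal plane fluid which rotate as a rigid body. Chen and Freese \cite{cf} extended the comparison to other rigidly moving configurations, called vortex crystals.

In these constructions the columns keep their mutual distances forever. This is built into the method, which opens nodes on a compact Riemann surface of fixed genus, so that the surface repeats after each turn. Crystals are very special solutions of the vortex equations, and Freese asked whether the coincidence reflects a real connection \cite[Section 9.1]{fr}. Our main result shows that the connection extends to the dynamics.

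\begin{theorem}\label{intro}
Every non-degenerate relative periodic motion of point vortices with charges $\pm 1$ is traced, after rescaling, by the helicoidal axes of a sequence of properly embedded periodic minimal surfaces in $\R^3$.
\end{theorem}

The precise statement is Theorem \ref{main}. If the columns are at distance $R$ from each other, their motion becomes visible over about $R^2$ floors. We also show that the vortex equations are necessary: a minimal surface close to a garage with slowly moving columns must obey them (Proposition \ref{converse}). The hypotheses of the theorem are easy to verify in examples.

\begin{theorem}\label{examples}
There exist SMIMS whose columns follow non-rigid vortex motions, with two columns winding around each other while orbiting the rest. There are such surfaces with two helicoidal ends, with six helicoidal ends, and with planar ends in the quotient.
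\end{theorem}

All the SMIMS known to Freese belong to families that limit to a parking garage, and he asked whether this is always so \cite[Question 1.6]{fr}. The answer is no.

\begin{theorem}\label{nogarage}
For every large integer $k$ there is a properly embedded SMIMS whose quotient has genus $6k-1$ and six helicoidal ends, and which cannot be deformed through SMIMS to a parking garage.
\end{theorem}

The obstruction is topological: no parking garage has such a quotient. Definition \ref{garage} makes this precise.

Our approximate solution is the sum of helicoids which appears as the limit in \cite{tw,fr} and in the theory of smectic screw dislocations \cite{kl}, with the centers now allowed to move. Single helicoids with curved axes were constructed in \cite{mw,bk}. Lyapunov-Schmidt reduction and balancing by Killing fields are standard in gluing constructions. The difficulty here is that the number of floors in a period tends to infinity, and with it the number of small eigenvalues of the Jacobi operator.

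\section{Main Results}

We write $\R^3=\C\times\R$ with coordinates $(z,h)$ and vertical unit vector $\e_3$. Fix $n\geq2$ and charges $\eps_1,\dots,\eps_n=\pm1$, and let $N=\sum\eps_j$.

\begin{definition}
A motion is a smooth curve $q(\tau)=(q_1(\tau),\dots,q_n(\tau))$ of $n$ distinct points of $\C$. Its forces are
\[
F_j=\dot q_j+i\sum_{k\neq j}\frac{\eps_k}{\overline{q_j}-\overline{q_k}} .
\]
The motion is balanced if all $F_j$ vanish identically.
\end{definition}

These are the equations of point vortices with circulations $-2\pi\eps_j$. They conserve $\sum\eps_jq_j$, $\sum\eps_j|q_j|^2$, and the energy $\sum_{j<k}\eps_j\eps_k\log|q_j-q_k|$.

\begin{example}
The rigid rotation $q(\tau)=e^{i\tau}q(0)$ is balanced exactly when $q(0)$ is a balanced configuration in the sense of \cite{fr}.
\end{example}

\begin{definition}
A motion is relative periodic if there are $T>0$, a rigid motion $A(z)=e^{i\alpha}z+z_0$, and a permutation $\sigma$ preserving the charges, such that
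\[
q_{\sigma(j)}(\tau+T)=A(q_j(\tau)).
\]
A section is a curve $\xi:\R\to\C^n$ with $\xi_{\sigma(j)}(\tau+T)=e^{i\alpha}\xi_j(\tau)$.
\end{definition}

If $A$ has a fixed point we place it at the origin, so that $z_0=0$. For a balanced motion with $N\neq0$ this is always the case.

Let $\cL\xi=\dot\xi+\cM(\tau)\xi$ be the linearization of the forces along a balanced relative periodic motion, acting on sections. Its kernel contains $\dot q$. It also contains $K(q)=(K(q_1),\dots,K(q_n))$ for every Killing field $K$ of $\C$ which is invariant under $A$. Let $\cN$ be the real span of these sections. When $e^{i\alpha}\neq1$, it is spanned by $\dot q$ and $iq$.

\begin{definition}
The motion is non-degenerate if $\ker\cL=\cN$.
\end{definition}

This is the smallest kernel that the symmetries allow. For a large integer $m$, put
\[
L=N\alpha+2\pi m,\qquad R=\sqrt{L/T},\qquad S(z,h)=(e^{i\alpha}z+Rz_0,\,h+L),\qquad p_j(h)=R\,q_j(h/R^2).
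\]

\begin{theorem}\label{main}
Let $q$ be a balanced, relative periodic, non-degenerate motion. For every sufficiently large $m$ there is a connected, properly embedded minimal surface $M_m\subset\R^3$, invariant under $S$, with the following properties.
\begin{enumerate}
\item The quotient $M_m/S$ is orientable and has finite topology. If $N\neq0$, then outside a vertical cylinder $M_m$ consists of $2|N|$ spirals, each asymptotic to a half-helicoid $h=N\arg z+\mathrm{const}$. If $N=0$, the ends are planar and horizontal.
\item The points of $M_m$ with horizontal normal form $n$ curves $z=c_j(h)$, and
\[
\sup_{h\in\R}\,|c_j(h)-R\,q_j(h/R^2)|\to0\qquad\text{as } m\to\infty .
\]
For any heights $h_m$, a subsequence of $M_m-(c_j(h_m),h_m)$ converges smoothly to a helicoid $h\equiv\eps_j\arg z+\mathrm{const}\pmod\pi$.
\item For some $\beta=\beta_m$, the surface $M_m$ is the image of the closure of
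\[
\Big\{(z,h):\ \sum_j\eps_j\arg(z-p_j(h))\equiv h+\beta\pmod \pi\Big\}
\]
under an embedding that commutes with $S$ and whose differential tends uniformly to that of the inclusion.
\end{enumerate}
\end{theorem}

\begin{remark}
For rigid rotations the theorem of \cite{fr} gives more, namely a continuous family with quotient of genus $n-1$. The new content of Theorem \ref{main} lies in the non-rigid motions.
\end{remark}

Sections \ref{model} and \ref{curv} study the surface in (3), and Section \ref{defs} describes its deformations. We invert the second variation of area in Section \ref{second}, solve the nonlinear problem in Section \ref{nonlinear}, and prove embeddedness in Section \ref{embed}. Section \ref{solutions} contains the examples.

We write $\ell=\log R$. Constants in $O(\cdot)$ and $\lesssim$ are independent of $m$ and $\beta$, and $o(1)$ refers to $m\to\infty$. Unless stated otherwise, vector fields are $S$-equivariant, integrals are taken over one period, and $\|\cdot\|$ is the $L^2$ norm.

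\section{The model surface}\label{model}

\subsection{Construction and symmetry}

Let
\[
\theta(z,h)=\sum_j\theta_j,\qquad\theta_j=\eps_j\arg(z-p_j(h)),\qquad \Theta=\theta-h .
\]
The choice of $L$ gives $\Theta\circ S\equiv\Theta\pmod{2\pi}$. Let $\Gamma=\Gamma_\beta$ be the closure of $\{\Theta\equiv\beta\pmod\pi\}$, and let $X_0$ be its inclusion in $\R^3$.

Fix $\delta>0$, small compared with the distances between the $q_j$. The $j$-th \emph{column} is the part of $\Gamma$ where $|z-p_j(h)|\leq2\delta R$. There we write $z=p_j(h)+re^{i\varphi}$, allowing $r$ to have either sign. The function $\theta_j^*=\theta-\theta_j$ is smooth in this tube, with gradient $O(1/R)$, and the column is given by
\[
\eps_j\varphi=h+\beta-\theta^*_j(z,h).
\]
This determines $\varphi$ as a smooth function of $(r,h)$. The part $|r|\leq1$ is the \emph{core}. Dropping the index $j$, we put
\[
r=\sinh s,\qquad t=h+\beta-\theta^*(p(h),h),\qquad \e=-i\eps e^{i\eps t}.
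\]
Then $dt/dh=1+O(R^{-2})$ and $\varphi=\eps t+O(|r|/R)$. So the column is close to a helicoid, with parametrization and unit normal
\[
X^\circ(s,t)=(e^{i\eps t}\sinh s,\ t),\qquad \nu^\circ=(\e\sech s,\ \tanh s).
\]

Let $\rho$ be a smooth invariant function, comparable to $1+\min_j|z-p_j(h)|$, with the corresponding scale invariant bounds on its derivatives, and equal to $\cosh s$ on the columns. Away from the columns $\Theta_h=-1+O(R^{-2})$, so $\Gamma$ is locally the graph of a function whose $k$-th derivatives are $O(\rho^{-k})$. Thus $\Gamma$ is a smooth connected embedded surface. It has an invariant unit normal $\nu$, equal to $-r\nabla\Theta/|r\nabla\Theta|$ on the columns.

We give $\Gamma$ the induced metric divided by $\rho^2$, and we call its area form $d\mu$. All norms and discs refer to this metric, which has uniformly bounded geometry. On the columns it is $ds^2+dt^2+O(\rho/R)$.

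Each of the finitely many ends of $\Gamma/S$ is a vertical multigraph over the exterior of a disc of radius comparable to $R$, centered at the origin if $z_0=0$. In polar coordinates $e^{s+i\varphi}$ about the center, the end is a half-cylinder on which $h=N\varphi+\mathrm{const}+O(R/\rho)$.

We use the weights
\[
\omega=\min(1,R/\rho),\qquad \omega_0=1/\rho+\min(\rho/R,R/\rho).
\]
Their integrals over the part of $\Gamma$ in a horizontal slab of height one are $O(\ell)$ and $O(1)$. Hence, for an $L$-periodic function $f$ of the height,
\begin{equation}\label{slab}
\int\omega f(h)^2\,d\mu\lesssim \ell\,(\|f\|^2+\|f'\|^2),\qquad
\int\omega_0 f(h)^2\,d\mu\lesssim \|f\|^2+\|f'\|^2 .
\end{equation}

\subsection{The area integrand}

For a map $V=(V_H,V_3):\Gamma\to\C\times\R$, put
\[
\D V=(\rho^{-1}dV_H,\ dV_3),\qquad |V|_\rho=\rho^{-1}|V_H|+|V_3| .
\]
Then $\D X_0$ is bounded with all its derivatives, and on the columns
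\begin{equation}\label{close}
\D X_0-\D X^\circ=O(\rho/R),\qquad \nu-\nu^\circ=O(1/R).
\end{equation}

Let $\Lambda_X(Z)$ be the first variation of the area of an immersion $X$ in the direction $Z$, and let $\Lambda_0=\Lambda_{X_0}$. The second variation is $B(V,Z)=\frac{d}{d\lambda}\Lambda_{X_0+\lambda V}(Z)|_{\lambda=0}$. We do not restrict to normal fields. The advantage is that the integrands depend only on derivatives, so that translations produce no errors.

\begin{lemma}\label{area}
Let $X=X_0+V$ with $\sup|\D V|$ small, and let $\nu_X$ be its normal.
\begin{enumerate}
\item There is a map $\Phi$, uniformly smooth in the point of $\Gamma$ and in $\D V$, and vanishing to second order at $\D V=0$, such that
\[
\Lambda_X(Z)=\Lambda_0(Z)+B(V,Z)+\int\la\Phi(\D V),\D Z\ra\,d\mu .
\]
\item In the cores, and wherever $V$ or $Z$ is vertical, the integrand of $B$ is a bilinear form in $\D V,\D Z$ with uniformly smooth coefficients. Where both are vertical, it is $\nu_3^2\la dV_3,dZ_3\ra\,d\mu$.
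\item We have $|\la\nu,Z\ra|\lesssim|Z|_\rho$ and $|\la\nu_X-\nu,Z\ra|\lesssim|\D V||Z|_\rho$. The second bound also holds with $\nu_X$ replaced by $\nu_X\,dA_X/(\rho^2d\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an orthonormal frame, $\partial_1X\times\partial_2X=\rho^2(\rho^{-1}J_H,J)$, where $J=\rho^{-2}\det dX_H$ and the components of $J_H$ are the other two minors of $\D X$. This gives (3). Outside the cores $|J|$ is bounded below, and
\begin{equation}\label{null}
\frac{dA_X}{d\mu}=\pm\det dX_H+\frac{|J_H|^2}{|J|+\sqrt{J^2+\rho^{-2}|J_H|^2}} .
\end{equation}
The last term is a uniformly smooth function of $\D X$. The determinant is quadratic, so it does not contribute to $\Phi$, and it does not involve vertical components. In the cores $\rho$ is bounded and the whole density is uniformly smooth. The formula for two vertical fields is the second variation of the area of a graph.
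\end{proof}

\section{The mean curvature}\label{curv}

\subsection{The vortex equations}

Put $H=\rho^2\dv\nu$, so that
\begin{equation}\label{first}
\Lambda_0(Z)=\int H\la\nu,Z\ra\,d\mu .
\end{equation}
When $Z$ does not have compact support we take this as the definition of $\Lambda_0(Z)$, and Lemma \ref{area}(1) as the definition of $\Lambda_X(Z)$.

\begin{lemma}\label{H}
For any motion, on the $j$-th column,
\[
H=2R^{-1}\la i\eps_jF_j,\e\ra\sech s+O(R^{-2}).
\]
If the motion is balanced, then $|H|\lesssim R^{-2}\omega$ everywhere, and on the columns
\[
H=R^{-2}c(t)\tanh s+O(\rho R^{-3})
\]
with $c$ bounded.
\end{lemma}

\begin{proof}
Let $W=\sum\eps_k/(z-p_k)$, so that the horizontal gradient of $\theta$ is $i\overline W$. Since $\theta$ is harmonic in $z$, we have $\dv(\nabla\Theta/|\nabla\Theta|)=(E_1+E_2)/|\nabla\Theta|^3$, where
\[
E_1=\im(W_z\overline W^2)+2\re(\overline WW_h),\qquad E_2=|W|^2\theta_{hh}-2\theta_h\re(\overline WW_h).
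\]
The quantity $R^4E_1$ is a function of $z/R$ and $(q,\dot q)$, and $R^6E_2$ is a function of $z/R$ and $(q,\dot q,\ddot q)$. These functions do not depend on $R$. They decay, with their derivatives, like the inverse cube of the distance from the $q_k$. This gives $|H|\lesssim R^{-2}\omega$ away from the columns.

On a column put $\zeta=re^{i\varphi}$. Up to smooth terms,
\[
W=\eps/\zeta,\qquad\theta_h=-\eps\im(p_h/\zeta),\qquad\theta_{hh}=-\eps\im(p_h^2/\zeta^2+p_{hh}/\zeta).
\]
The terms of order $r^{-4}$ cancel. In $E_1$ this is because $\zeta^{-2}\overline\zeta^{-2}$ is real, and in $E_2$ because $\im x^2=2\re x\im x$. Therefore
\begin{equation}\label{G}
H=-\frac{\rho^2}{|r\nabla\Theta|^3}\Big(R^{-1}G_1(r/R,\varphi,q,\dot q)+R^{-3}G_2(r/R,\varphi,q,\dot q,\ddot q)\Big),
\end{equation}
with $G_1,G_2$ smooth and independent of $R$. Collecting the terms of order $r^{-3}$ gives
\begin{equation}\label{G0}
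G_1|_{r=0}=2\la F_j,e^{i\varphi}\ra,\qquad G_2|_{r=0}=-\eps\la\ddot q_j,ie^{i\varphi}\ra+\text{terms without }\ddot q .
\end{equation}
Finally,
\begin{equation}\label{grad}
|r\nabla\Theta|^2=|rW|^2+(r-r\theta_h)^2=\rho^2+c_1(h)\,r/R+O(\rho^2/R^2),
\end{equation}
with $c_1$ bounded. Now expand $G_1$ in $r/R$, and use $e^{i\varphi}=i\eps\e+O(|r|/R)$.
\end{proof}

The estimates so far are local in $h$ and do not use periodicity. They show that the vortex equations are necessary.

\begin{proposition}\label{converse}
Let $q$ be any motion on $[0,T]$, and form $\Gamma$ over $0\le h\le R^2T$. Suppose that for a sequence $R\to\infty$ the columns admit minimal immersions $X=X_0+V$ with $\sup|\D V|\to0$ and $\sup|V_H|=o(R)$. Then $q$ is balanced.
\end{proposition}

From now on, $\chi=\chi_j$ denotes a fixed even cutoff function of $r/R$ on the $j$-th column. It equals $1$ for $|r|\leq\delta R$ and vanishes near $|r|=2\delta R$.

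\begin{proof}
Let $Z=\chi_j\,\eta(h/R^2)$, where $\eta:(0,T)\to\C$ is smooth with compact support. Lemma \ref{H} and averaging over the rotating vector $\e$ give
\[
\Lambda_0(Z)=2R\int\la i\eps_jF_j,\eta\ra\,d\tau+o(R).
\]
We estimate $\Lambda_X(Z)-\Lambda_0(Z)$ using (\ref{null}). By Stokes' theorem, the determinant contributes the integral of $V_H\wedge dZ$ along $r=\pm1$, which is $o(R)$. The rest is $O(\int|\D V||\D Z|\,d\mu)=o(R)$. Since $\Lambda_X(Z)=0$, we get $F_j=0$.
\end{proof}

\subsection{The vertical flux}

Until Section \ref{solutions}, $q$ satisfies the hypotheses of Theorem \ref{main}. The vertical flux of $\Gamma$ is nearly constant, because it is given by the energy of the vortices.

\begin{lemma}\label{flux}
For an $L$-periodic function $\psi$, we have $|\Lambda_0(\psi(h)\e_3)|\lesssim\ell R^{-2}\int|\psi'|\,dh$.
\end{lemma}

\begin{proof}
By averaging over many periods, it suffices to prove this on $\Gamma$ itself for $\psi$ with compact support. Truncate $\Gamma$ at $|z|=R'$ and let $R'\to\infty$ with $R$ fixed. The vertical flux through the cut tends to zero. So by the coarea formula $\Lambda_0(\psi\e_3)$ is the limit of $\int\psi'\mathcal F\,dh$, where
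\[
\mathcal F(h)=\int\frac{|W|\,|dz|}{|\nabla\Theta|}
\]
is taken over the truncated level curve. We must show that $\mathcal F$ is constant up to $O(\ell R^{-2})$, for almost every $h$ and large $R'$.

Let $P=\prod(z-p_k)^{\eps_k}$. On the level curve $\arg P$ is locally constant, so $|W||dz|=\big|d\log|P|\big|$. We first integrate this form over the part outside the cores. For almost every $h$, $|P|$ is monotone on each arc, so only the endpoints contribute. Those on $|z|=R'$ give $2N^2\log R'$, up to an error that vanishes as $R'\to\infty$. Those at $r=\pm1$ give
\[
-4\sum_{j<k}\eps_j\eps_k\log|p_j-p_k|+O(R^{-2}),
\]
because the terms of order $1/R$ at $r=1$ and $r=-1$ cancel. The sum is independent of $h$.

It remains to compare this integral with $\mathcal F$. Outside the columns $1/|\nabla\Theta|=1+O(R^{-2}\omega)$ and $|W|\lesssim1/\rho$. The level curve is algebraic of degree at most $n$, so its length in a disc is bounded by a multiple of the radius. Hence the difference there is $O(R^{-2})$. On a column, using (\ref{grad}),
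\[
|W||dz|=\Big(1+\frac{c_2(h)\,r}{R}+O\Big(\frac{r^2}{R^2}\Big)\Big)\frac{dr}{|r|},\qquad
\frac1{|\nabla\Theta|}=\frac{|r|}{\rho}\Big(1-\frac{c_1(h)\,r}{2R\rho^2}+O(R^{-2})\Big).
\]
The leading term of the difference is $\int(1/\rho-1_{|r|\geq1}/|r|)\,dr$. It does not depend on $h$, and its integrand is $O(\rho^{-3})$. The terms of order $1/R$ are odd in $r$ and integrate to zero. What remains is $O(R^{-2}\int dr/\rho)=O(\ell R^{-2})$.
\end{proof}

\section{Deformations of the model}\label{defs}

The axes $r=0$ form a finite union $\cC$ of circles in $\Gamma/S$. We use $t$ as the coordinate on $\cC$, and primes on $\cC$ are derivatives in $t$. Through $\tau=h/R^2$, a section becomes a section of a flat complex line bundle over $\cC$. One such section is $\e$.

On each circle, functions and sections have Fourier series in $t$. Let $\kappa\in(0,\frac12)$ be a constant, to be fixed in Lemma \ref{slowblock}. Let $\Pi$ be the projection to the frequencies in $[-\kappa,\kappa]$, and call its range \emph{slow}. On sections we use the norm
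\[
\|\xi\|_*^2=\big\||d/dt|^{1/2}\xi\big\|^2+R^{-2}\|\xi\|^2 .
\]
It is uniformly equivalent to the $H^{1/2}$ norm in the variable $\tau$. For slow $\xi$,
\begin{equation}\label{bern}
\|\xi\|\leq R\|\xi\|_*,\qquad \sup|\xi'|+\|\xi''\|\lesssim\|\xi'\|\leq\kappa^{1/2}\|\xi\|_*,\qquad \sup|\xi|\lesssim\ell^{1/2}\|\xi\|_* .
\end{equation}
In pointwise estimates on $\Gamma$, $|\xi|$ means $\max_j|\xi_j(h)|$.

Fix a smooth odd function $b(s)$, supported in the core, with $\int b\tanh s\,ds=1$. For a vector field $Z$ we define a function on the columns and two functions on $\cC$:
\[
w_Z=\la\nu^\circ,Z\ra,\qquad a_Z=\int w_Z\,\chi\sech s\,ds,\qquad b_Z=\int w_Z\,b\,ds .
\]
The last two measure the horizontal and vertical displacement of the helicoid.

\subsection{Moving the columns}

Let $\hat\e_3=\e_3+\sum\chi_j\,dp_j/dh$. The function $d\Theta(\hat\e_3)$ is smooth across the axes and equals $-1+O(R^{-2})$. For a section $\xi$, define
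\[
Y_\xi=\sum_j\chi_j\xi_j(h)+\gamma_\xi\,\hat\e_3,\qquad\text{where $\gamma_\xi$ is determined by}\quad d\Theta(Y_\xi)=\sum_k\la\xi_k,\nabla_z\theta_k\ra .
\]
This equation says that $Y_\xi$ is a velocity field of $\Gamma$ when $p$ is varied in the direction $\xi$. Where $\chi_j=1$ it reads $\gamma_\xi\,d\Theta(\hat\e_3)=\sum_{k\neq j}\la\xi_k-\xi_j,\nabla_z\theta_k\ra$. Thus $R\gamma_\xi$ is linear in $\xi(h)$, with coefficients that are uniformly smooth in $(z/R,\tau)$ and are $O(\omega)$. It follows that
\begin{equation}\label{Yxi}
|Y_\xi|_\rho\lesssim\frac{|\xi|}{\rho},\qquad |\D Y_\xi|\lesssim\omega_0\Big(|\xi'|+\frac{|\xi|}R\Big),\qquad a_{Y_\xi}=2\la\xi,\e\ra+O\Big(\frac{|\xi|}R\Big).
\end{equation}
In particular $\|\D Y_\xi\|\lesssim\|\xi\|_*$ for slow $\xi$, by (\ref{slab}).

\begin{lemma}\label{linear}
Let $\cP\xi=2i\eps(\xi'+R^{-2}\cM\xi)-\xi''$. If $\int\omega(|Z|_\rho^2+|\D Z|^2)\,d\mu<\infty$, then
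\[
B(Y_\xi,Z)=\int_{\cC}\la\cP\xi,\e\ra\,a_Z\,dt+O\Big(\int\omega\,\mathcal R\,|Z|_\rho\,d\mu\Big),\qquad \mathcal R=\frac{|\xi'|+|\xi''|}{R}+\frac{|\xi|}{R^3}.
\]
\end{lemma}

\begin{proof}
Since $Y_\xi$ is vertical on the ends and decays there, we may assume that $Z$ has compact support. Parametrize the model surfaces of $p+\lambda\xi$ so that their velocity at $\lambda=0$ is $Y_\xi$, and differentiate $\int\dv\nu\,\la\nu,Z\ra\,dA$. By Lemmas \ref{area}(3) and \ref{H}, the derivative of $\nu\,dA$ contributes $O(R^{-2}\omega|\D Y_\xi||Z|_\rho)$, which belongs to the error term.

In the derivative of $\dv\nu$, the jet $(q,\dot q,\ddot q)$ varies by $(\xi/R,\,R\xi_h,\,R^3\xi_{hh})$. Outside the regions $\chi_j=1$, the description of $E_1$ and $E_2$ shows that $H$ varies by $O(\omega\mathcal R)$.

Where $\chi_j=1$, the coordinates $(r,\varphi)$ do not vary, and we differentiate (\ref{G}). The height varies by $\gamma_\xi=O(|\xi|/R)$, which changes the jet by a negligible $O(|\xi|/R^3)$. The factor $|r\nabla\Theta|^{-3}$ has relative variation $O(|\xi'|+|\xi|/R)$, and this is multiplied by $H=O(R^{-2})$. In the variations of $G_1$ and $G_2$ we may set $r=0$ and $\varphi=\eps t$, and replace the factor in front by $\sech s$, all at the cost $O(\mathcal R)$. By (\ref{G0}), the variation of $H$ is then
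\[
\la\cP\xi,\e\ra\sech s+O(\mathcal R).
\]
Finally, by (\ref{close}), inserting $\chi$ and replacing $\la\nu,Z\ra\,d\mu$ by $w_Z\,ds\,dt$ in the main term costs $O(\mathcal R|Z|_\rho)$.
\end{proof}

\subsection{The remaining deformations}

On each column let $\n=\lambda_1(r)\e+\lambda_2(r)\e_3$. Here $\lambda_1\geq0$ is even and supported in $|r|<1$. The function $\lambda_2$ is odd and nondecreasing, vanishes near $0$, and equals $1$ for $r\geq1$. We choose them with no common zero, so that $w_\n$ is an even function of $s$ with a positive lower bound. Outside the columns we continue $\n$ as $\pm\e_3$.

\begin{definition}
Let $\cW$ be the space of fields $Y$ with $\|\D Y\|<\infty$ which are vertical outside the cores, and which on the columns satisfy
\[
Y=u_0(t)\,\e_3+v\,\n,\qquad u_0=\Pi\, b_Y,\qquad \Pi(a_Y\e)=0
\]
for some function $v$.
\end{definition}

On the columns $Y$ is determined by $w_Y=u_0\tanh s+vw_\n$. The last condition is the only restriction on $w_Y$. It says that $a_Y$ has no frequencies within $\kappa$ of $\pm1$. The space $\cW$ contains $\e_3$, and $\|\D Y\|$ is a Hilbert norm on $\cW/\R\e_3$.

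Near the axis $Y_3=u_0$, and $Y_H$ vanishes at $r=\pm1$. Integrating in $s$ therefore gives
\begin{equation}\label{hardy}
\|u_0'\|\lesssim\|\D Y\|,\qquad \int_\cC v(s,t)^2\,dt\lesssim(1+|s|)\|\D Y\|^2,\qquad \iint v_t^2\sech s\,ds\,dt\lesssim\|\D Y\|^2 .
\end{equation}

\begin{lemma}\label{poincare}
Every $Y\in\cW$ can be written as $\psi(h)\e_3+Y^\sharp$, where $\psi$ is $L$-periodic and
\[
\|\psi'\|+\|\psi''\|\lesssim\ell^{-1/2}\|\D Y\|,\qquad \int\omega|Y^\sharp|^2d\mu\lesssim\ell^2\|\D Y\|^2 .
\]
Moreover $|Y^\sharp|\lesssim\ell\sup|\D Y|$ where $\rho\lesssim R$.
\end{lemma}

\begin{proof}
At each height, average $Y_3$ over $1\leq s\leq\ell/2$ and over the $n$ columns. Let $\psi$ be this average, mollified at unit scale. The first bound is the Cauchy-Schwarz inequality.

A point $x$ can be joined to any point of any column at a nearby height by a chain of $O(\ell+\log\rho(x))$ unit discs, along which the height stays within a constant of $h(x)$. Indeed, one moves radially along the columns and ends, and along a path of bounded length in the region $\rho\sim R$. This gives the pointwise bound. By the Poincar\'e inequality along the chain, the integral of $|Y_3-\psi(h)|^2$ over the unit disc at $x$ is at most $O(\ell+\log\rho(x))$ times the integral of $|\D Y|^2$ over a slab of bounded height. We sum with the weight $\omega$, and use (\ref{hardy}) for the horizontal part.
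\end{proof}

Let $\Xi$ be the space of slow sections that are orthogonal to $\cN$ in $L^2(dh)$. Our unknown is an element $y=(\xi,Y)$ of
\[
\cY=\Xi\oplus\cW/\R\e_3,\qquad \|y\|=\|\xi\|_*+\|\D Y\|,
\]
and its field is $V_y=Y_\xi+Y$. We have $\|\D V_y\|\lesssim\|y\|$, and $\Lambda_0(\e_3)=0$ by Lemma \ref{flux}. When a representative is needed, we normalize $\int_\cC u_0\,dt=0$.

\begin{proposition}\label{error}
For $y\in\cY$, we have $|\Lambda_0(V_y)|\lesssim\ell^2R^{-1}\|y\|$.
\end{proposition}

\begin{proof}
Recall that $L\sim R^2$, so $\int\omega\,d\mu\lesssim\ell R^2$. Lemmas \ref{H}, \ref{flux} and \ref{poincare} give
\[
|\Lambda_0(Y)|\lesssim\ell R^{-2}\cdot R\,\|\psi'\|+R^{-2}\cdot\ell^{1/2}R\cdot\ell\,\|\D Y\| .
\]
On the columns, $\la\nu,Y_\xi\ra=\chi\la\xi,\e\ra\sech s+O(|\xi|/R)$, and elsewhere it is $O(|\xi|/R)$. The leading term is even in $s$, while the leading term of $H$ is odd. Hence
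\[
|\Lambda_0(Y_\xi)|\lesssim R^{-3}\int\omega|\xi|\,d\mu\lesssim\ell R^{-2}\|\xi\|\leq\ell R^{-1}\|\xi\|_* .\qedhere
\]
\end{proof}

\section{The second variation}\label{second}

We show that $B$ is uniformly invertible on each summand of $\cY$, and that the summands are almost orthogonal. Non-degeneracy is used only in the first lemma.

\begin{lemma}\label{slowblock}
If $\kappa$ is small enough, then for large $m$ and all $\xi\in\Xi$,
\[
\|\xi\|_*\lesssim\sup\{B(Y_\xi,Y_\eta):\ \eta\in\Xi,\ \|\eta\|_*=1\}.
\]
\end{lemma}

\begin{proof}
Consider the form
\[
I(\xi,\eta)=\int_0^T\sum_j\la i\eps_j(\cL\xi)_j,\eta_j\ra\,d\tau ,
\]
which is bounded on $H^{1/2}$ and independent of $m$. It is symmetric, because $i\eps_jF_j$ is $i\eps_j\dot q_j$ minus the gradient of the energy in $q_j$.

Apply Lemma \ref{linear} with $Z=Y_\eta$. By (\ref{slab}), (\ref{bern}) and (\ref{Yxi}),
\[
B(Y_\xi,Y_\eta)=\int_\cC\big(\la\cP\xi,\eta\ra+\re(\cP\xi\cdot\eta\,\overline{\e}^{\,2})\big)\,dt+O(\kappa^{1/2}+R^{-1})\|\xi\|_*\|\eta\|_* ,
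\]
with a constant independent of $\kappa$. The factor $\overline\e^{\,2}$ has frequency $\pm2$. So in the second term the contributions of $\xi'$ and $\xi''$ vanish, and one integration by parts bounds that of $R^{-2}\cM\xi$ by $O(R^{-1})\|\xi\|_*\|\eta\|_*$. In the first term $\xi''$ contributes at most $\kappa\|\xi\|_*\|\eta\|_*$. Hence
\[
B(Y_\xi,Y_\eta)=2I(\xi,\eta)+O(\kappa^{1/2}+R^{-1})\|\xi\|_*\|\eta\|_* .
\]
It therefore suffices to prove the inequality for $I$, with a constant independent of $\kappa$, whenever $\kappa R^2$ is large.

If this fails, there is a sequence with $\kappa R^2\to\infty$ and $\|\xi\|_*=1$, along which $I(\xi,\cdot)\to0$ on the unit ball of $\Xi$. For each fixed smooth section $\eta$ we have $\Pi\eta\to\eta$ in $H^{1/2}$. Since $I(\cdot,\cN)=0$, it follows that $I(\xi,\cdot)\to0$ on the unit ball of all slow sections. Any weak limit of $\xi$ thus lies in $\ker\cL=\cN$. It is also orthogonal to $\cN$, so it is zero, and $\xi\to0$ in $L^2(d\tau)$. Now take for $\eta$ the section obtained by multiplying each Fourier coefficient of $\xi$ by $-\eps$ times the sign of its frequency. Then $I(\xi,\eta)\to1$, a contradiction.
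\end{proof}

We now fix $\kappa$, and allow constants to depend on it.

\begin{lemma}\label{fastblock}
For large $m$ and all $Y\in\cW$,
\[
\|\D Y\|\lesssim \mathcal S:=\sup\{B(Y,Z):\ Z\in\cW,\ \|\D Z\|=1\}.
\]
\end{lemma}

\begin{proof}
Let $s_1=\ell/2$ and $w=w_Y$. By (\ref{close}), on $|s|\leq s_1$ we may replace $B$ by the second variation $B^\circ$ of the helicoid, with an error $O(R^{-1/2})\|\D Y\|\|\D Z\|$. On compactly supported fields, $B^\circ$ is the usual form $\iint(w_s^2+w_t^2-2w^2\sech^2s)\,ds\,dt$ of the normal component.

\emph{Step 1: an inequality on the line.} Let $Q(f)=\int_\R(f_s^2-2f^2\sech^2s)\,ds$. For $f$ with $f_s\in L^2$, put $\bar f=f-(\int fb\,ds)\tanh s$. We claim that
\begin{equation}\label{line}
\int(\bar f_s^{\,2}+\bar f^{\,2}\sech^2s)\,ds\lesssim Q(f)+\Big(\int f\sech s\,ds\Big)^2 .
\end{equation}
The operator $-\partial_s^2-2\sech^2s$ has spectrum $\{-1\}\cup[0,\infty)$ and ground state $\sech s$. So $Q(f)\geq-\frac12(\int f\sech s)^2$, and the right side of (\ref{line}) is a nonnegative form. A null vector solves $f_{ss}+2f\sech^2s=0$ with $f_s\in L^2$, so the null space is spanned by $\tanh s$. The form is a compact perturbation of $\int(f_s^2+f^2\sech^2s)$. It is therefore coercive on the complement $\int fb=0$ of its null space, which is (\ref{line}).

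\emph{Step 2: positivity up to $a_Y$.} Extend $Y$ from $|s|\leq s_1$ to the whole helicoid, keeping it independent of $s$ on each side, and let $\tilde w$ be its normal component. For a vertical field $u\e_3$ we have $w=u\tanh s$ and
\[
u_s^2\tanh^2s=w_s^2-2w^2\sech^2s-(u^2\tanh s\,\sech^2s)_s .
\]
Hence the part of $B^\circ(Y,Y)$ over $|s|\leq s_1$ equals
\[
\int_\cC Q(\tilde w)\,dt+\iint_{|s|\leq s_1}w_t^2\,ds\,dt .
\]
On the rest of $\Gamma$, the integrand of $B(Y,Y)$ is at least $\frac12|\D Y|^2$.

The integral of $w_t^2$ controls $\|b_Y'\|^2$. Since $u_0=\Pi b_Y$, it also controls $\|u_0'\|^2$ and $\|b_Y-u_0\|^2$. Apply (\ref{line}) to $f=\tilde w(\cdot,t)$. On $|s|\le s_1$ we have
\[
vw_\n=\bar f+(b_Y-u_0)\tanh s,\qquad\text{and outside the core}\quad Y_3=b_Y+\bar f/\tanh s .
\]
So the integrals of $w_t^2$ and of the left side of (\ref{line}) control the integral of $|\D Y|^2$ over $|s|\leq s_1$. The odd function $u_0\tanh s$ contributes neither to $a_Y$ nor to $\int\tilde w\sech s\,ds$. By (\ref{hardy}), these two differ by $o(1)\|\D Y\|$ in $L^2(\cC)$. We conclude that
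\begin{equation}\label{garding}
\|\D Y\|^2\lesssim B(Y,Y)+\|a_Y\|^2 .
\end{equation}

\emph{Step 3: the estimate for $a_Y$.} Let $\tilde a$ be obtained from $a_Y$ by changing the sign of the Fourier coefficients with frequency in $(-1,1)$. Since $a_Y$ has no frequencies near $\pm1$,
\[
\|a_Y\|_{H^1}^2\lesssim\int_\cC(a_Y'\tilde a'-a_Y\tilde a)\,dt .
\]
Let $\tilde\chi(s)$ be an even cutoff which drops from $1$ to $0$ on $s_1-1\leq|s|\leq s_1$. Let $Z$ be the multiple of $\n$ with $w_Z=\tilde a\,\tilde\chi\sech s$. Then $b_Z=0$ and $a_Z$ is a constant multiple of $\tilde a$, so $Z\in\cW$. Also $\|\D Z\|\lesssim\|a_Y\|_{H^1}$. Integrating by parts in $s$ gives
\[
B(Y,Z)=\int_\cC(a_Y'\tilde a'-a_Y\tilde a)\,dt+o(1)\|\D Y\|\|a_Y\|_{H^1} .
\]
Here $u_0\tanh s$ again drops out by parity, and (\ref{hardy}) bounds the errors from the cutoffs. Thus $\|a_Y\|_{H^1}\lesssim\mathcal S+o(1)\|\D Y\|$. Together with (\ref{garding}), this proves the lemma.
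\end{proof}

\begin{lemma}\label{cross}
For slow $\xi$ and $Y\in\cW$, we have $|B(Y_\xi,Y)|\lesssim\ell^{-1/2}\|\xi\|_*\|\D Y\|$.
\end{lemma}

\begin{proof}
Write $Y=\psi\e_3+Y^\sharp$ as in Lemma \ref{poincare}. By Lemma \ref{area}(2), (\ref{slab}) and (\ref{Yxi}),
\[
|B(Y_\xi,\psi\e_3)|\lesssim\int\omega_0\big(|\xi'|+|\xi|/R\big)|\psi'|\,d\mu\lesssim\ell^{-1/2}\|\xi\|_*\|\D Y\| .
\]
For $Y^\sharp$ we use Lemma \ref{linear}, where $a_{Y^\sharp}=a_Y$ by parity. The slow section $2i\eps\xi'-\xi''$ is orthogonal to $a_Y\e$. The term with $\cM$ is $O(R^{-2}\|\xi\|\|a_Y\|)$, and $\|a_Y\|\lesssim\|\D Y\|$ by (\ref{hardy}). The error term is $O(\ell^{3/2}R^{-1})\|\xi\|_*\|\D Y\|$.
\end{proof}

For each $m$, the form $B$ is bounded and symmetric on $\cY$. The three lemmas therefore give the following.

\begin{proposition}\label{inverse}
For large $m$, the form $B$ defines an isomorphism from $\cY$ to its dual. The inverse is bounded independently of $m$ and $\beta$.
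\end{proposition}

\section{The nonlinear problem}\label{nonlinear}

\subsection{Solving up to a finite dimensional obstruction}

Let $\|y\|_+=\|y\|+\|\D V_y\|_{C^{0,1/2}}$, where the H\"older norm is the supremum over unit discs.

\begin{lemma}\label{schauder}
Let $y\in\cY$ and $c\in\R$. Suppose that the functional
\[
\mathcal G(Z)=B(V_y,Z)+c\Lambda_0(Z)+\int\la\Psi,\D Z\ra\,d\mu
\]
vanishes on the fields of $\cY$. Then $\|y\|_+\lesssim\mathcal E:=|c|\ell^2R^{-1}+\|\Psi\|+\|\Psi\|_{C^{0,1/2}}$.
\end{lemma}

\begin{proof}
Propositions \ref{error} and \ref{inverse} give $\|y\|\lesssim\mathcal E$. Fix a smooth even function $b_0(s)$, supported in the core, with $\int b_0\sech s\,ds=1$. For a test function $f$, let $Z_f$ be the multiple of $\n$, supported in the cores, with
\[
w_{Z_f}=(\Pi\, b_{f\n})\,\frac{b}{\int b^2ds}+2\la\Pi(a_{f\n}\e),\e\ra\,b_0 .
\]
Then $f\n-Z_f\in\cW$, because $2\Pi(\la\eta,\e\ra\e)=\eta$ for slow $\eta$. The projection $\Pi$ is uniformly bounded from $L^1$ to $H^1$, so $\|Z_f\|_{H^1}\lesssim\|f\|_{L^1}$. Therefore
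\[
|\mathcal G(f\n)|=|\mathcal G(Z_f)|\lesssim\mathcal E\|f\|_{L^1}.
\]

This is a scalar equation in divergence form, for $v$ near the cores and for $Y_3$ elsewhere. Its principal part is $\la\n,\nu\ra^2\la dv,df\ra$, so it is uniformly elliptic. Its right side is a bounded function plus the divergence of a $C^{0,1/2}$ field, both of size $O(\mathcal E)$. Here we have moved $Y_\xi$ and $u_0\e_3$ to the right side. This is allowed because $\xi$ and $u_0$ are slow, so that $\D Y_\xi$ and $du_0$ are $O(\|y\|)$ in $C^1$. The interior Schauder estimate now gives the result. For the local $L^2$ norm we use (\ref{hardy}) near the cores. Elsewhere there is no term of order zero, and we subtract the mean of $Y_3$.
\end{proof}

By Lemma \ref{area}(1), the map $y\mapsto\Phi(\D V_y)$ into $L^2\cap C^{0,1/2}$ has Lipschitz constant $O(\lambda)$ on the ball $\|y\|_+\leq\lambda$. We apply the contraction principle in a ball of fixed small radius. For large $m$ and every $\beta$, this ball contains a unique $y=y(\beta)$ such that $X=X_0+V_y$ satisfies
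\begin{equation}\label{solution}
\Lambda_X(V_{\tilde y})=0\quad\text{for all }\tilde y\in\cY,\qquad\text{and we have}\quad\|y\|_+\lesssim\ell^2/R .
\end{equation}

On the ends, let $\chi^\lambda$ be a cutoff function of $s/\lambda$ which drops from $1$ to $0$ on $\lambda\leq s\leq2\lambda$, and extend it by $1$. A function $f$ of finite energy on a half-cylinder has $\int f^2d\varphi=o(s)$ as $s\to\infty$. Hence
\begin{equation}\label{parabolic}
\|f\,d\chi^\lambda\|\to0\qquad\text{as }\lambda\to\infty .
\end{equation}

\begin{lemma}\label{obstruction}
The immersion $X$ is smooth. There is a function $H_X$, supported in the columns, such that
\[
\Lambda_X(Z)=\int H_X\la\nu_X,Z\ra\,d\mu
\]
whenever $Z$ has compact support, lies in $\cW$, or equals some $Y_\eta$. There is also $\kk\in\cN$ such that
\[
\Lambda_X(Y_\eta)=\int\la\kk,\eta\ra\,dh\quad\text{for all slow }\eta,\qquad\text{and}\qquad\|H_X\|\lesssim\|\kk\| .
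\]
\end{lemma}

\begin{proof}
By (\ref{solution}), $\Lambda_X(f\n)=\Lambda_X(Z_f)$. The right side is the integral of $f$ against a smooth function supported in the columns. Since $\n$ is transverse to $X$, elliptic regularity shows that $X$ is smooth. It is minimal outside the columns. The formula for $\Lambda_X$ extends from compactly supported fields by (\ref{parabolic}). The functional $\eta\mapsto\Lambda_X(Y_\eta)$ vanishes on $\Xi$, which gives $\kk$.

By (\ref{Yxi}), the map $\eta\mapsto\Pi(a_{Y_\eta}\e)$ on slow sections is within $O(1/R)$ of the identity in $L^2$. So we can find a slow $\eta$ and $\tilde Y\in\cW$ such that $Z=Y_\eta+\tilde Y$ has $w_Z=H_X$. Both $\|\eta\|$ and the $L^2$ norm of $\tilde Y$ on the columns are $O(\|H_X\|)$. By (\ref{close}) and Lemma \ref{area}(3), $\la\nu_X,Z\ra-w_Z$ has $L^2$ norm $o(1)\|H_X\|$ on the columns. Hence
\[
(1-o(1))\|H_X\|^2\leq\Lambda_X(Z)=\int\la\kk,\eta\ra\,dh\lesssim\|\kk\|\|H_X\| .\qedhere
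\]
\end{proof}

\subsection{Choosing the phase}

Killing fields of $\R^3$ remove the components of $\kk$ along the sections $K(q)$. The component along $\dot q$ is different, since shifting the vortex motion in time while keeping the floors in place is not an isometry. We remove it by choosing $\beta$.

\begin{proposition}\label{phase}
For every large $m$ there is a $\beta$ for which $X$ is minimal.
\end{proposition}

\begin{proof}
Write $\Lambda(Z)=\int H_X\la\nu_X,Z\ra\,d\mu$ for any field $Z$. This depends only on the values of $Z$ on the columns. For $\eta\in\cN$ we have $\|\eta-\Pi\eta\|=o(1)\|\eta\|$, so Lemma \ref{obstruction} gives
\begin{equation}\label{pair}
\Lambda(Y_\eta)=\int\la\kk,\eta\ra\,dh+o(1)\|\kk\|\|\eta\| .
\end{equation}
We will find $\beta$ such that $\Lambda(Y_\eta)=o(1)\|\kk\|\|\eta\|$ for $\eta=K(q)$ and for $\eta=\dot q$. These span the fixed finite dimensional space $\cN$. So (\ref{pair}) will give $\kk=0$, and hence $H_X=0$.

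\emph{Killing fields.} Let $K$ be the field $iz$, or $R$ times a fixed horizontal vector, and assume that it is invariant under $S$. Since $K$ is a Killing field, $\Lambda(K\circ X)=\int\la\nabla^X\chi^\lambda,K\ra\,dA_X$ for large $\lambda$. On the ends $X$ is a graph, with $dX_3$ bounded and $\partial_sX_3\in L^2$. For the rotation, the integrand is $O(|d\chi^\lambda||\partial_sX_3|)\,d\mu$. For a translation, it is $\la\nabla_z\chi^\lambda,K\ra$ times the horizontal area form, plus $O(e^{-s})\,d\mu$ with a constant depending on $m$. The first term integrates to zero, since in this case each end winds a whole number of times. Letting $\lambda\to\infty$ gives $\Lambda(K\circ X)=0$.

The columns have area $O(\ell R^2)$, and $|K\circ X-Y_{K(p)}|_\rho\lesssim1$ on them. So $|\Lambda(Y_{K(p)})|\lesssim\ell^{1/2}R\|\kk\|$. Since $\|K(p)\|\sim R^2$, this is the required bound, for every $\beta$.

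\emph{The time shift.} Choose an invariant vector field $U$ on the complement of the axes with $d\Theta(U)=1$. We take it to be a multiple of $\partial_\varphi$ in the tubes $|z-p_j|\leq2\delta R$, and vertical outside slightly larger tubes. Its flow carries the surfaces $\Gamma_\beta$ to one another and preserves the coordinates $(r,h)$ on the columns. A change of $\beta$ adds a constant to $t$ and multiplies $\e$ by a constant. So the flow identifies the spaces $\cY$ for different $\beta$, if we describe $y$ by $\xi$, $u_0$, $v$, and by $Y_3$ outside the columns. All data then depend smoothly on $\beta$, and so does $y(\beta)$, by the implicit function theorem. By uniqueness, $\beta$ and $\beta+2\pi$ give the same surface.

The truncated area $\int\chi^\lambda\,dA_X$ is therefore $2\pi$-periodic in $\beta$. The field $\dot X=dX/d\beta$ is vertical with finite energy on the ends. So the derivative of the truncated area is
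\[
\Lambda(\dot X)+O\big(\|\dot X_3\,d\chi^\lambda\|\,\|\partial_sX_3\|_{L^2(\text{ends})}\big).
\]
Integrate in $\beta$, let $\lambda\to\infty$, and use (\ref{parabolic}). We get $\int_0^{2\pi}\Lambda(\dot X)\,d\beta=0$. We choose $\beta$ with $\Lambda(\dot X)=0$.

On the columns,
\[
\dot X=U+V_{\dot y}+\partial_\beta Y_\xi+v\,\partial_\beta\n ,
\]
where the last two derivatives are taken at fixed $y$. By (\ref{solution}), $\Lambda(V_{\dot y})=0$. The third term is $O(|\xi|/R)$. The fourth is $O(|v|)$ and is supported in the cores. Both have $L^2$ norm $O(\ell^{1/2}\|y\|)=o(1)$. Hence $\Lambda(U)=o(1)\|\kk\|$.

Let $\eta=dp/dh=\dot q/R$. Then $d\Theta(Y_\eta)=-\theta_h$ and $d\Theta(\e_3)=\theta_h-1$. So the field $Z=U+\e_3+Y_\eta$ is tangent to $\Gamma$, and $|Z|_\rho\lesssim1$ on the columns. By Lemma \ref{area}(3), $|\la\nu_X,Z\ra|\lesssim|\D V_y|$, which gives $\Lambda(Z)=o(1)\|\kk\|$. Also $\Lambda(\e_3)=0$, since $\e_3\in\cW$. Thus $\Lambda(Y_\eta)=o(1)\|\kk\|$. This is the required bound, because $\|\eta\|\sim1$ unless $\dot q\equiv0$, in which case there is nothing to prove.
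\end{proof}

\section{Proof of Embeddedness}\label{embed}

Let $M_m=X(\Gamma)$, with $\beta$ as in Proposition \ref{phase}. We treat two overlapping regions.

First consider $\rho\leq CR$, for a large constant $C$. Write $Y=\psi\e_3+Y^\sharp$ as in Lemma \ref{poincare}. By (\ref{bern}) and (\ref{solution}), $\sup|\psi'|=o(1)$, and $V_y-\psi\e_3$ is $o(1)$ in the Euclidean $C^1$ norm on this region. Thus $X$ is a $C^1$-small perturbation of $X_0$, followed by the diffeomorphism $(z,h)\mapsto(z,h+\psi(h))$ of $\R^3$. The surface $\Gamma$ has bounded curvature and a tubular neighborhood of uniform size. Indeed, it is close to a helicoid near the axes, and farther out it consists of nearly horizontal sheets at vertical distance close to $\pi$. Hence $X$ embeds this region.

Now consider $\rho\geq CR/2$, where $X$ moves the sheets vertically. On an end of $\Gamma/S$, let $f$ be the height after the deformation of the next sheet of $\Gamma$ above, minus that of the given sheet. Then $f$ has finite energy, and it is positive near the inner boundary. Subtract the minimal surface equations of the two sheets and test with $\chi^\lambda\min(f,0)$. By (\ref{parabolic}) and ellipticity, $\min(f,0)=0$. By the strong maximum principle, $f>0$. So the sheets keep their order.

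Since $X$ moves points horizontally by $o(1)$, it is injective on all of $\Gamma$. It is proper in the quotient, hence in $\R^3$. This proves statement (3) of Theorem \ref{main}.

On an end, $X_3-N\varphi$ is single-valued and has finite energy. By the minimal surface equation, its Laplacian in $(s,\varphi)$ decays like $e^{-2s}$. It therefore converges to a constant, which proves (1).

Near the axes, $M_m$ is $C^{1,1/2}$-close to a helicoid, and hence smoothly close. On the helicoid $\nu_3$ vanishes transversally along the axis, and outside the cores $M_m$ is locally a vertical graph. This gives the curves $c_j$. Our normalization of $u_0$ gives $\sup|\psi|\lesssim 1+R\|\psi'\|\lesssim\ell^2$, while $dp_j/dh=O(1/R)$. So $c_j-p_j=o(1)$. This proves (2), and completes the proof of Theorems \ref{main} and \ref{intro}. \qed

\section{Surfaces with braided columns}\label{solutions}

\subsection{Some solutions}

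We consider a close pair of positive vortices, together with one or two others.

\begin{proposition}\label{pairs}
For each of the charges $(1,1,1)$, $(1,1,-1)$ and $(1,1,-1,-1)$, there are balanced, non-rigid, non-degenerate relative periodic motions with $-\pi<\alpha<0$ and $\sigma=(1\,2)$.
\end{proposition}

\begin{proof}
In the first two cases, impose $\sum\eps_jq_j=0$ and put $a=q_1-q_2$ and $d=q_3-\frac12(q_1+q_2)$. In the third, take $q=(a/2,-a/2,d,-d)$. These conditions are preserved by the flow. With $x=a/d$ small, the equations become
\[
\frac{\dot a}a=-\frac{2i}{|a|^2}\big(1+O(|x|^2)\big),\qquad \frac{\dot d}d=-\frac{ic}{|d|^2}\big(1+O(|x|^2)\big),
\]
where $c=3,\ 1,\ \frac32$ respectively. We have $\sum\eps_j|q_j|^2=|d|^2(c'+|x|^2/2)$ with $c'\neq0$. Combining this with the energy gives a scale invariant conserved quantity $|x|f(x)$, where $f$ is smooth and even and $f(0)=1$.

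So a small $x$ moves clockwise along a closed curve which is star-shaped and symmetric about the origin. Let $T$ be the time at which it first reaches $-x$, and let $\alpha$ be the change of $\arg d$ up to that time. Then
\begin{equation}\label{return}
(a,d)(T)=e^{i\alpha}\,(-a,d)(0),\qquad \alpha=-\tfrac12c\pi|x|^2\big(1+O(|x|^2)\big),
\end{equation}
and $\arg a$ changes by $\alpha-\pi$. Thus all these motions are relative periodic. They are not rigid, since $x$ is not constant. In particular $\dot q$ and $iq$ are independent.

The functions $T$ and $\alpha$ of the initial condition are smooth, and homogeneous of degrees $2$ and $0$. Since $\alpha$ is nonzero and tends to $0$ with $x$, there are initial conditions with arbitrarily small $x$ at which its differential is nonzero. At such a point the differentials of $T$ and $\alpha$ are independent. Differentiate (\ref{return}) in the initial condition. The resulting solution of $\cL\xi=0$ is a section exactly when the variations of $T$ and $\alpha$ both vanish. These sections form a plane, which must be $\cN$.

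It remains to see that every section in $\ker\cL$ is tangent to our space of $(a,d)$. The quantity $\sum\eps_j\xi_j$ is constant, and it is multiplied by $e^{i\alpha}\neq1$ over a period. So it vanishes, which settles the first two cases. In the third case it shows that $\xi$ is tangent to the space of parallelograms. The center of a parallelogram is conserved by the flow, so its variation vanishes for the same reason.
\end{proof}

Apply Theorem \ref{main} to these motions. For $N\neq0$, the spirals are labelled by $(\Theta-\beta)/\pi$ modulo $2N$, and $S$ shifts the labels by $-2m$. So the quotient has two helicoidal ends if $N=1$. If $N=3$ and $3$ divides $m$, then $S$ preserves each spiral and there are six ends. If $N=0$ the ends are planar. This proves Theorem \ref{examples}.

\subsection{Surfaces with no parking garage limit}

\begin{definition}\label{garage}
A parking garage is a surface $G$ constructed like $\Gamma$ from points $p_j$ that do not depend on $h$, together with a vertical screw motion $S'$, possibly of angle zero, that preserves $G$ and the charged points. Two surfaces with screw motions have the same type if there is a diffeomorphism between them that conjugates the groups generated by the screw motions.
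\end{definition}

The type is constant in a continuous family of SMIMS. When we say that a family limits to a parking garage, we mean that it converges to $(G,S')$ after rescaling and that no topology is lost, so that it has the type of $(G,S')$. This is how the limits in \cite{tw,fr} behave.

\begin{lemma}\label{arith}
Suppose that $G/S'$ has six ends, and that a loop around each end generates the group of $S'$. Then the Euler characteristic of $G/S'$ is divisible by $4$ or by $6$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ columns and total charge $N$, and let $S'$ have angle $\alpha'$ and translation $L'>0$. The hypothesis means that $|N|=3$ and that $S'$ preserves each spiral. Hence $n$ is odd and $L'-N\alpha'\in6\pi\Z$. The rotation permutes $n\geq3$ points, so it has finite order $k$. Then $L'\in\frac{6\pi}k\Z$.

The critical points of the height lie above the $n-1$ zeros of $\sum\eps_j/(z-p_j)$, at vertical spacing $\pi$. The index of each is minus the order of the zero. The height is monotone along large circles around the ends. By the Poincar\'e-Hopf theorem, the Euler characteristic is
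\[
-(n-1)\frac{L'}\pi\in\frac{6(n-1)}k\,\Z .
\]
If a column lies on the screw axis, then $k$ divides $n-1$, and this number is divisible by $6$. Otherwise the rotation acts freely on the positive points and on the negative points, so $k$ divides $3$. The number is then divisible by $2(n-1)$, and hence by $4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogarage}]
Take the motion of Proposition \ref{pairs} with charges $(1,1,1)$, and let $m=3k$. We saw that $S$ preserves each of the six spirals. By Theorem \ref{main}(3), $M_m$ has the type of $\Gamma$.

The horizontal points of $\Gamma$ lie at the two critical points of the cubic $P=\prod(z-p_j(h))$, and they are simple saddles. The critical values of $P$ are
\[
\tfrac14R^3a^2d\,\big(1+O(x^2)\big)\qquad\text{and}\qquad-\tfrac4{27}R^3d^3\,\big(1+O(x^2)\big),
\]
where the factors in parentheses are even in $x$. Over one period, their arguments change by $3\alpha-2\pi$ and $3\alpha$. Along the two curves of critical points, $\Theta=\arg P-h$ is strictly decreasing. Since $L=3\alpha+2\pi m$, it decreases by $2\pi(m+1)$ and $2\pi m$. So $\Gamma/S$ has $4m+2$ saddles, and its Euler characteristic is $-(12k+2)$.

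The genus is therefore $6k-1$. Since $12k+2$ is divisible by neither $4$ nor $6$, Lemma \ref{arith} shows that $M_m$ does not have the type of any parking garage.
\end{proof}

\section{Additional Questions}

\subsection{Other vortex motions}

Our estimates are integrated over one period, and their constants depend on the motion. They do not cover motions that never repeat.

\begin{question}
Do quasi-periodic or chaotic vortex motions give rise to complete, embedded, non-periodic minimal surfaces?
\end{question}

\subsection{Long-term behavior}

We do not know how the surfaces of Theorem \ref{nogarage} can degenerate. Letting $x\to0$ with $m$ fixed suggests a limit consisting of a twisted Scherk surface and a distant helicoid. Our obstruction also concerns only deformations that keep the screw motion as a symmetry.

\begin{question}
Can every SMIMS be deformed to a parking garage after its screw motion is replaced by a suitable power?
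\end{question}

\end{document}
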